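\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\PR}{\mathbf P}
\newcommand{\EX}{\mathbf E}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Nested percolation clusters on the M\"obius strip\\ and in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the scaling limit of the joint law of the numbers of one-sided and two-sided winding clusters for critical site percolation on a M\"obius strip. Reading these nested clusters in the opposite order gives the law of the conformal radius of the complement of the one-sided cluster in the projective plane, and exact asymptotics on long Klein bottles.
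\end{abstract}

\section{Introduction}

Critical site percolation on the triangular lattice has a conformally invariant scaling limit \cite{Sm,CN}. The law of the topology of its clusters on a surface should therefore be a function of the conformal moduli, and on a few surfaces there is a formula for this function. For the annulus, formulas were predicted by Cardy \cite{C02,C06}, and the basic crossing probabilities were established by Sun, Xu and Zhuang \cite{SXZ}. For the torus, the formulas go back to Pinson \cite{Pi}. In the punctured disc, Schramm, Sheffield and Wilson \cite{SSW} computed the law of the conformal radii of the nested interfaces around the puncture.

All these surfaces are orientable. Pruessner and Moloney \cite{PM} simulated the winding clusters on the M\"obius strip, and left their analytical description as an open problem. We know of no formula for them in the literature, even a conjectural one. The main goal of this paper is to solve this problem.

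\medbreak

Let us describe the model. Tile the plane by regular hexagons centred at $\delta\Z+\delta e^{i\pi/3}\Z$, where $\pi/\delta$ is an integer. The glide reflection $z\mapsto\bar z+\pi$ preserves the tiling, and we call $\M$ the quotient of the plane by this map. Colour the hexagons of $\M$ black or white, independently and with equal probabilities. The hexagons whose centres satisfy $|\im z|\le\tau$ form a M\"obius strip $M(\tau)$ of length $\pi$ and width close to $2\tau$.

A cluster is \emph{winding} if it contains a non-contractible circuit. A winding cluster is \emph{one-sided} if it contains a circuit that reverses orientation, and \emph{two-sided} otherwise. Any two one-sided circuits intersect, so there is at most one one-sided cluster. The two-sided clusters are parallel to the boundary, and they are nested. Let $N_1\in\{0,1\}$ and $N_2$ be the numbers of one-sided and two-sided white clusters of $M(\tau)$. For $l\in\Z$, define polynomials $c_l$ by
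\[
c_l(2\cos\alpha)=\frac{\cos((2l+1)\alpha/2)}{\cos(\alpha/2)} .
\]
Equivalently, $c_{-1}=c_0=1$ and $c_{l+1}(y)+c_{l-1}(y)=yc_l(y)$.

\begin{theorem}\label{t:mob}
Let $\tau>0$ and $q=e^{-\pi^2/(2\tau)}$. As $\delta\to0$, the pair $(N_1,N_2)$ converges in law, and its limit is characterized by
\[
\EX\big(y^{N_1+2N_2}\big)=\frac{\sum_{l\in\Z}c_l(y)\,q^{l(2l-1)/3}}{\prod_{k\ge1}(1-(-q)^k)} .
\]
\end{theorem}

For instance, the limiting probability that there is a one-sided white cluster is
\[
\frac{q^{1/3}-q^2+q^{10/3}-q^5-q^7+\cdots}{1+q-q^2-q^5-q^7-\cdots}.
\]
If the strip is made from a square, then $q=e^{-\pi}$ and this is $0.3352\ldots$, while $\PR(N_2\ge1)=0.00179\ldots$.

Our second goal concerns the whole of $\M$. In the coordinate $w=e^{iz}$, the glide reflection becomes the inversion $w\mapsto-1/\bar w$. So $\M$ is the projective plane punctured at $w=0$: it is the punctured unit disc with antipodal boundary points identified, and these identified points form the \emph{crosscap}. Almost surely $\M$ has exactly one one-sided cluster, which is black or white. Remove this cluster together with the hexagons adjacent to it. The component that contains the puncture is a disc, and we let $R$ be its conformal radius seen from $w=0$.

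\begin{theorem}\label{t:rp}
As $\delta\to0$, $R$ converges in law. For $\lambda>-5/48$, its limit satisfies
\[
\EX(R^\lambda)=\frac{\sin(\alpha/2)}{\sqrt2\,\cos\alpha\,\sin(3\alpha/4)},\qquad\text{where }\ \alpha=\frac\pi3\sqrt{1-12\lambda}.
\]
\end{theorem}

This is the counterpart for the projective plane of the formula $1/(2\cos\alpha)$ of \cite{SSW} for the disc.

Taking a further quotient by $z\mapsto\bar z+2i\tau+\pi$, with $\tau$ rounded to the height of a row of hexagons, gives a Klein bottle. It is a cylinder of height $\tau$ with a crosscap at each end. Let $N$ be the number of black-white interfaces that separate it into two M\"obius strips.

\begin{theorem}\label{t:kb}
Let $y=2\cos\alpha$ with $\pi/3<\alpha<\pi/2$, and let $\Delta=3\alpha^2/(4\pi^2)-1/12$. Then
\[
\lim_{\tau\to\infty}\limsup_{\delta\to0}\Big|\,e^{\Delta\tau}\,\EX(y^N)-\sqrt3\,\tan(\alpha/2)\cot(3\alpha/4)\Big|=0 .
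\]
\end{theorem}

We do not obtain a formula for Klein bottles of fixed height.

\medbreak

The passage from Theorem~\ref{t:mob} to Theorems~\ref{t:rp} and~\ref{t:kb} uses an idea from the work of Kemppainen and Werner \cite{KW} on the inversion invariance of nested conformal loop ensembles (see \cite{GMQ} for non-simple loops). They treat a nested family of loops as a Markov chain, and split each loop into a log-conformal radius and a shape, which the chain eventually forgets. They then compare the chain read from the outside with the chain read from the inside. For them, the agreement of the two readings is the result to be proved. For percolation it already holds on the lattice, and we use it to compute. We first read the winding clusters from the boundary towards the crosscap, which gives Theorem~\ref{t:mob}. We then read them from the crosscap outwards. In this direction the one-sided cluster is remembered only through $\log R$, and comparing the two readings gives Theorems~\ref{t:rp} and~\ref{t:kb}.

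The first reading builds on the following earlier work.
\begin{itemize}
\item Describing a percolation event through a boundary value problem for SLE$_6$, with an arm estimate as one of the boundary conditions, is the method of Lawler, Schramm and Werner \cite{LSW2}. Dub\'edat \cite{Du} developed it for annuli.
\item Miller and Werner \cite{MW} recently described an explicit solution of the equation for annulus crossings, as an integral of powers of theta functions against a solution of the heat equation. Our martingale is an integral of this type, and we take its form from them. We verify all the properties that we use.
\item Our argument also covers the annulus, which we need for comparison. There the formula is of the kind predicted in \cite{C06}. It is proved in \cite{SXZ} for $y=0$ and has analogues for simple loop ensembles in \cite{ARS} (see also \cite{JSW}), and we claim no novelty for it.
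\end{itemize}
The new feature of the M\"obius strip is that the exploration can meet its own image under the inversion. This changes the equation and its terminal condition, and the colour met at that moment decides the colour of the one-sided cluster.

In Section~\ref{s:setup} we define the chain of winding clusters in general lattice domains. In Section~\ref{s:two} we state a convergence result for these domains and deduce the three theorems from it. Its proof is in Section~\ref{s:proof}.

\section{Chains of winding clusters in lattice domains}\label{s:setup}

\subsection{Domains and their winding interfaces}\label{s:domains}

A \emph{domain} $\Omega$ is a finite union of hexagons of one of the following two types:
\begin{itemize}
\item a M\"obius strip in $\M$;
\item a non-contractible annulus in the cylinder $\C/2\pi\Z$.
\end{itemize}
No regularity of the boundary is assumed. In an annulus we single out one boundary circle and call it the boundary. We refer to the other circle as the free side.

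A boundary condition is an arc $I$ of the boundary, whose ends are vertices that belong to only one hexagon of $\Omega$. The arc may also be empty, or the whole boundary. We glue a white cell along $I$ (a white ring in the last case), and surround the result by a black ring. Let $n(\Omega,I)$ be the number of closed non-contractible interfaces between black and white, and put $n(\Omega)=n(\Omega,\emptyset)$.

An interface has different colours on its two sides, so it is two-sided. The non-contractible interfaces are therefore parallel to the boundary and nested. There is a monochromatic non-contractible circuit along each side of such an interface. Conversely, two such circuits of different colours are separated by one of these interfaces. Hence:

\medbreak\noindent
$(*)$\quad \emph{$n(\Omega,I)\ge j$ if and only if there are $j$ disjoint non-contractible circuits whose colours, read from the boundary, are white, black, white, and so on. Only the first one can use the white cell.}
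\medbreak

In particular, $n(\Omega,I)$ increases with $I$. By colour symmetry, when $I$ is the whole boundary it has the law of $1+n(\Omega)$.

In a M\"obius strip, the innermost non-contractible interface bounds a smaller M\"obius strip. The cluster just inside this interface has only discs as holes, so it is one-sided. All the other winding clusters are two-sided, and their colours alternate. It follows that
\begin{equation}\label{e:n}
n(M(\tau))=N_1+2N_2 .
\end{equation}
By the Russo--Seymour--Welsh estimates, $\M$ almost surely contains infinitely many disjoint non-contractible circuits of each colour. So it has a unique one-sided cluster, and this cluster is finite.

\subsection{Conformal parameters and crossing estimates}\label{s:param}

Let $S=\{0<\im z<\pi\}$. Every domain is conformally equivalent to a quotient of $S$ in which the boundary corresponds to $\R/\ell\Z$. There is a unique $L>0$ for which this quotient is as follows, where $q=e^{-L}$:
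\[
\begin{array}{lllll}
\text{M\"obius strip:}& z\sim\bar z+i\pi+L,&\ell=2L,&p=-q,&m=\pi^2/(2L);\\[2pt]
\text{annulus:}& z\sim z+L,&\ell=L,&p=q,&m=2\pi^2/L.
\end{array}
\]
The table also defines $p$ and the \emph{height} $m$. The height of $M(\tau)$ tends to $\tau$ as $\delta\to0$. The height of an annulus is that of the equivalent straight cylinder of circumference $2\pi$. The \emph{parameters} of $(\Omega,I)$ are $(L,x)$, where $x\in[0,\ell]$ is the length of $I$ in this uniformization.

We rely on Smirnov's theorem \cite{Sm} and the convergence of the exploration path \cite{CN}, in their form for Carath\'eodory convergence (see \cite{KS}).

\medbreak\noindent
(S)\quad \emph{Let $Q_\delta$ be simply connected unions of hexagons. Let $\chi_\delta:\HH\to Q_\delta$ be conformal maps that converge locally uniformly, as $\delta\to0$, to a non-constant map. Then the probability of a crossing between the images of two boundary arcs converges to the value given by Cardy's formula. The preimage of the exploration path from $\chi_\delta(0)$ to $\chi_\delta(\infty)$ converges in law to chordal SLE$_6$.}
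\medbreak

Let us check that (S) applies locally in our domains. Suppose that $\delta\to0$ and $L(\Omega_\delta)\to L\in(0,\infty)$. Lift the uniformizing maps to maps $\psi_\delta:S\to\C$. They satisfy $\psi_\delta(z+\ell)=\psi_\delta(z)\pm2\pi$, and they are injective modulo $2\pi$ on small discs. By Koebe's theorems, $|\psi_\delta'|$ is then bounded above and below on compact sets. After translation, these maps thus have non-constant subsequential limits. By Beurling's estimate, the preimages of the hexagons have uniformly small diameters.

We can therefore apply (S) to lattice approximations of the images of half-discs and rectangles. Measuring lengths in $S$, Cardy's formula gives the following bounds in the limit $\delta\to0$.
\begin{itemize}
\item[(E1)] Fix a small $\rho>0$. The probability that a path of a given colour joins a boundary arc of length $\eps$ to distance $\rho$ is at most $C\eps^{1/3}$.
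\item[(E2)] An embedded rectangle $(a,a+K)\times(0,\pi)$ is crossed from bottom to top by a given colour with a probability that tends to $1$ as $K\to\infty$, uniformly in $L$.
\end{itemize}

\section{The two readings of the chain}\label{s:two}

\subsection{Roadmap}

For odd integers $s$, define coefficients $b_s=b_s(y)$ as follows:
\[
\text{M\"obius strip: }\ b_{4l-1}=c_l,\quad b_{4l+1}=0;\qquad\qquad\text{annulus: }\ b_{2l+1}=c_l/2 .
\]
With $d=2\ell/L$, both families satisfy
\begin{equation}\label{e:rec}
b_{s+d}+b_{s-d}=y\,b_s .
\end{equation}
Put
\[
\eta=q^{1/24}\prod_{k\ge1}(1-p^k),\qquad Z_y(L)=\frac1\eta\sum_s b_s(y)\,q^{s^2/24}.
\]
The function $Z_y$ is entire in $y$. The sequence $(c_l(1))_{l\ge0}$ is $1,0,-1,-1,0,1$, repeated with period $6$. Euler's pentagonal number theorem for $\prod(1-p^k)$ therefore says, in both cases, that
\begin{equation}\label{e:euler}
Z_1=1 .
\end{equation}
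The outcome of the first reading is the following statement, which we prove in Section~\ref{s:proof}.

\begin{proposition}\label{p:main}
Let $\Omega_\delta$ be domains of the same type, with $\delta\to0$ and $L(\Omega_\delta)\to L\in(0,\infty)$. Then $\EX(y^{n(\Omega_\delta)})\to Z_y(L)$ for all $y\in[0,1)$.
\end{proposition}

By \eqref{e:euler}, it follows that $n(\Omega_\delta)$ converges in law. Together with \eqref{e:n}, this proves Theorem~\ref{t:mob}. The sequence of domains is arbitrary, so the convergence is uniform over all domains whose height lies in a compact subset of $(0,\infty)$. We need this uniformity for the second reading.

\subsection{Long chains read from the boundary}

Let $f_j(m)$ and $a_j(m)$ be the limits of $\PR(n\ge j)$ for M\"obius strips and for annuli of height $m$, respectively. They are continuous in $m$, and non-decreasing by $(*)$. We set $a_j(m)=0$ for $m\le0$.

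\begin{lemma}\label{l:long}
Let $\lambda>1/12$, $\xi=\frac{\pi}{12}\sqrt{12\lambda-1}$ and $r=1/(2\cosh4\xi)$. As $j\to\infty$, we have $a_j(C)=o(r^j)$ for every fixed $C$. Moreover, for some $A=A(\lambda)>0$,
\[
\int_0^\infty e^{-\lambda m}a_j(m)\,\de m\sim A\,r^j,\qquad
\int_0^\infty e^{-\lambda m}f_j(m)\,\de m\sim\sqrt2\,\cosh(3\xi)\,A\,r^j .
\]
\end{lemma}

\begin{proof}
Write $\Theta_y(m)=m^{-1/2}\sum_sb_s(y)q^{s^2/24}$, so that $Z_y=\Theta_y/\Theta_1$. With $y=2\cos\alpha$, Poisson summation gives
\begin{equation}\label{e:poisson}
\Theta_y(m)=\frac{\sqrt{3/\pi}}{\cos(\alpha/2)}\sum_{k\in\Z}e_k\,\exp\Big(-\frac{3m(\alpha+2\pi k)^2}{4\pi^2}\Big).
\end{equation}
Here $e_k=\cos((3\alpha+2\pi k)/4)$ for the M\"obius strip, and $e_k=(-1)^k/2$ for the annulus. Taking $\alpha=\pi/3$, we see that as $m\to\infty$,
\begin{equation}\label{e:theta1}
e^{m/12}\,\Theta_1(m)\to\sqrt{2/\pi}\quad\text{(M\"obius strip)},\qquad
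e^{m/12}\,\Theta_1(m)\to\sqrt{1/\pi}\quad\text{(annulus)}.
\end{equation}

Let $\mu=\lambda-1/12$. We use the two identities
\[
\int_0^\infty e^{-\mu m-b^2/(4m)}\frac{\de m}{\sqrt m}=\sqrt{\frac\pi\mu}\,e^{-|b|\sqrt\mu},\qquad
\sum_{l\ge0}c_l\,e^{-4l\xi}=\frac{2e^{2\xi}\sinh2\xi}{2\cosh4\xi-y},
\]
together with $c_{-l-1}=c_l$. They show that $\sqrt{\mu/\pi}\int_0^\infty e^{-\mu m}\Theta_y(m)\,\de m$ equals
\[
\sum_sb_se^{-|s|\xi}=\frac{4\cosh3\xi\,\sinh2\xi}{2\cosh4\xi-y}-2\sinh\xi
\qquad\text{or}\qquad
\sum_sb_se^{-2|s|\xi}=\frac{2\sinh2\xi}{2\cosh4\xi-y},
\]
for the M\"obius strip and the annulus respectively. The coefficient of $y^{j-1}$ in $(1-Z_y)/(1-y)$ is $f_j$, respectively $a_j$. Hence, with $A_0=2\sqrt{\pi/\mu}\,\sinh2\xi/(2\cosh4\xi-1)$,
\begin{equation}\label{e:laplace}
\int_0^\infty e^{-\mu m}\,\Theta_1\,a_j\,\de m=A_0\,r^j,\qquad
\int_0^\infty e^{-\mu m}\,\Theta_1\,f_j\,\de m=2\cosh(3\xi)\,A_0\,r^j ,
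\end{equation}
where $\Theta_1$ is taken of the corresponding type.

Since $a_j$ and $f_j$ are non-decreasing, \eqref{e:laplace} applied with a larger value of $\lambda$ gives $a_j(C)+f_j(C)=o(r^j)$. Bounded values of $m$ are therefore negligible in all the integrals considered, and we may replace $\Theta_1$ in \eqref{e:laplace} by its equivalent \eqref{e:theta1}.
\end{proof}

\subsection{Reading the chain from the crosscap}

We now prove Theorem~\ref{t:rp}. Let $F$ be the union of the one-sided cluster of $\M$ and its neighbouring hexagons. Let $V$ be the unbounded component of $\M\setminus F$, and put $H=-\log R$.

In the coordinate $w$, the lift of $V$ is disjoint from its image under $w\mapsto-1/\bar w$, so it does not contain the closed unit disc. By Koebe's theorem,
\[
H\ge-\log4\qquad\text{and}\qquad F\subset\{|\im z|\le H+\log4\}.
\]
Given $F$ and its colours, the hexagons of $V$ are coloured independently and uniformly.

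The shape of $V$ is forgotten in the following sense. Let $\varphi$ map the unit disc conformally onto the lift of $V$ with the puncture added, with $\varphi(0)=0$. Koebe's distortion theorem gives, with a universal constant,
\begin{equation}\label{e:koebe}
\log|\varphi^{-1}(w)|=\log(|w|/R)+O(|w|/R)\qquad\text{for }|w|\le R/8 .
\end{equation}
So for every $\eps>0$ there is $C\geq 2$ with the following property, for all small $\delta$. Whenever $\tau\ge H+C$, the set $V\cap M(\tau)$ is an annulus whose height is within $\eps$ of $\tau-H$.

For $i\ge1$, let $p_i(\tau)$ be the conditional probability, given $V$, that $V\cap M(\tau)$ contains $i$ disjoint non-contractible circuits of alternating colours, the innermost one having a prescribed colour. By symmetry, it does not depend on this colour. We claim that, as $\delta\to0$ with $i$ and $\tau$ fixed,
\begin{equation}\label{e:sandwich}
a_i(\tau-H-\eps)-a_i(C+\eps)-o(1)\ \le\ p_i(\tau)\ \le\ a_i(\tau-H+\eps)+a_i(C+\eps)+o(1),
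\end{equation}
uniformly in $V$. For $\tau\ge H+C$, this follows from Proposition~\ref{p:main} and $(*)$. For smaller $\tau$, it follows from $0\le p_i(\tau)\le p_i(H+C)$.

Now let $j\ge3$. By $(*)$, the event $n(M(\tau))\ge j$ asks for $j$ alternating circuits, and the colour of the innermost one is prescribed by the parity of $j$. The set $F$ contains a one-sided circuit, and around it a circuit of the other colour. There are two cases.
\begin{itemize}
\item The one-sided cluster has the prescribed colour. The event then holds if and only if $V\cap M(\tau)$ contains $j-2$ further circuits that continue the alternation.
\item It has the other colour. Only the second circuit of $F$ can then be used, and $j-1$ further circuits are needed.
\end{itemize}
In both cases, the converse implication uses the fact that a non-contractible circuit of $V\cap M(\tau)$ encloses $F$, so that $F\subset M(\tau)$. Exchanging the two colours does not change $V$. Hence
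\begin{equation}\label{e:two}
\PR\big(n(M(\tau))\ge j\big)=\tfrac12\,\EX\big(p_{j-2}(\tau)+p_{j-1}(\tau)\big).
\end{equation}

Take a subsequence $\delta\to0$ along which $H$ converges in law in $[-\log4,\infty]$. Let $\lambda>1/12$, and let $h(\lambda)$ be the expectation of $e^{-\lambda H}$ in the limit. Insert \eqref{e:sandwich} into \eqref{e:two} and let $\delta\to0$; the left-hand side of \eqref{e:two} tends to $f_j(\tau)$. Multiply by $e^{-\lambda\tau}r^{-j}$, integrate over $\tau>0$, and let $j\to\infty$ and then $\eps\to0$. Lemma~\ref{l:long} gives
\[
\sqrt2\,\cosh3\xi=\tfrac12\,(r^{-2}+r^{-1})\,h(\lambda).
\]
Since $1+r^{-1}=\sinh6\xi/\sinh2\xi$, this says that
\[
h(\lambda)=\frac{\sinh2\xi}{\sqrt2\,\cosh4\xi\,\sinh3\xi}.
\]
This is the expression in Theorem~\ref{t:rp}, with $4\xi=i\alpha$.

The right-hand side is analytic in $\lambda$ for $\Re\lambda>-5/48$, and equals $1$ at $\lambda=0$. So the identity extends to all $\lambda>0$, and the limit of $H$ is almost surely finite. The abscissa of convergence of the Laplace transform of a positive measure is a singular point, so the identity extends further to $\lambda>-5/48$. The limit does not depend on the subsequence, and Theorem~\ref{t:rp} follows. \qed

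\subsection{Long Klein bottles}

We now prove Theorem~\ref{t:kb}. Couple the colourings of the Klein bottle and of $\M$ so that they agree on the hexagons with centres in $\{|\im z|<\tau\}$. Let $C$ be large, and consider the event $H\le\tau-C$. On this event, the outer boundary of the one-sided cluster of $\M$ is the first separating interface of the Klein bottle. Beyond $F$ lies a M\"obius strip $\Omega$ around the second crosscap. It is coloured independently and has a monochromatic boundary condition. So, conditionally on $F$, the variable $N$ has the law of $1+n(\Omega)$.

The height of $\Omega$ is $\tau-H+o(1)$ as $C\to\infty$. To see this, let $\iota(w)=-e^{-2\tau}/\bar w$. The double cover of $\Omega$ is the annulus between $\partial V$ and $\iota(\partial V)$. On this annulus, the function
\[
\log|\varphi^{-1}(w)|-\log|\varphi^{-1}(\iota(w))|+\log(|\iota(w)|/R)
\]
is harmonic and has flux $2\pi$. By \eqref{e:koebe}, it equals $o(1)$ on the outer boundary and $-2(\tau-H)+o(1)$ on the inner one. So the double cover has height $2(\tau-H)+o(1)$, as claimed.

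By \eqref{e:poisson} and \eqref{e:theta1}, for a M\"obius strip of height $m\to\infty$,
\[
Z_y\sim\sqrt{3/2}\ \frac{\cos(3\alpha/4)}{\cos(\alpha/2)}\,e^{-\Delta m}.
\]
Since $\Delta<5/48$, Theorem~\ref{t:rp} gives $\PR(H\ge\tau-C)=o(e^{-\Delta\tau})$ for the limit law of $H$. Apply Proposition~\ref{p:main} to $\Omega$, and let $\delta\to0$, then $\tau\to\infty$, and finally $C\to\infty$. We find that $e^{\Delta\tau}\EX(y^N)$ approaches
\[
y\,h(-\Delta)\,\sqrt{3/2}\ \frac{\cos(3\alpha/4)}{\cos(\alpha/2)}=\sqrt3\,\tan(\alpha/2)\cot(3\alpha/4).\qquad\qed
\]

\subsection{Remarks on the formulas}

(a)\quad The factor $r$ in \eqref{e:laplace} is the Laplace transform computed in \cite{SSW}. So, once the factor $\Theta_1$ is included, each new winding cluster on the M\"obius strip costs one step of the random walk of log-conformal radii in the disc.

\medbreak\noindent
(b)\quad By \eqref{e:n} and colour symmetry, $Z_{-1}$ is the limiting probability that the strip has no one-sided cluster of either colour. For $\alpha=2\pi/3$, the coefficient $e_0$ in \eqref{e:poisson} vanishes, and we get $Z_{-1}\sim\sqrt6\,e^{-5\tau/4}$. The exponent $5/4$ is the four-arm exponent. This is as it should be, since a black and a white path through the crosscap form four alternating arms.

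\section{Proof of Proposition \ref{p:main}}\label{s:proof}

\subsection{Exploring from the boundary}

Suppose that $0<x<\ell$, and choose one end of $I$. We \emph{peel} the domain at this end. That is, we reveal the colour of the hexagon of $\Omega$ at this vertex, and merge it with the white cell or the black ring according to its colour. We then discard the discs that it cuts off, and continue at the new end of the white arc. This follows the usual exploration path, omitting the time that it spends in the discarded discs.

As long as the explored region stays in a small boundary neighbourhood, what remains is a domain of the same type with a new arc. The number $n$ does not change, because the discarded discs have no effect on the non-contractible interfaces. Hence
\[
U(\Omega,I)=\EX\big(y^{n(\Omega,I)}\big)
\]
is a martingale along the peeling.

To describe the evolution of the parameters, let
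\begin{align}
\theta(z)&=2q^{1/8}\sinh(z/2)\prod_{k\ge1}(1-p^k)(1-p^ke^z)(1-p^ke^{-z})\label{e:prod}\\
&=q^{1/8}\sum_{j\in\Z}(-1)^jp^{j(j+1)/2}e^{(j+1/2)z},\label{e:series}
\end{align}
and put $\zeta=\theta'/\theta$. The function $\theta$ is odd and positive on $(0,\ell)$, and $\theta'(0)=\eta^3$. Let $\varpi=L+i\pi$ for the M\"obius strip, and $\varpi=L$ for the annulus. The poles of $\zeta$ are simple and form the lattice $\Lambda=2\pi i\Z+\varpi\Z$. Moreover,
\[
\zeta(z+2\pi i)=\zeta(z),\qquad\zeta(z+\varpi)=\zeta(z)+1,\qquad\zeta(z)=1/z+O(z).
\]
Let $X_t=(L_t,x_t)$ be the diffusion
\[
\de L_t=2\,\de t,\qquad\de x_t=\sqrt6\,\de B_t+2\zeta(x_t)\,\de t,
\]
where $B$ is a Brownian motion, stopped when $x_t$ reaches $0$ or $\ell(L_t)$. Its generator is
\[
\LL=2\partial_L+3\partial_x^2+2\zeta(x)\,\partial_x .
\]
Up to time scaling and a bounded drift, $x_t$ near $0$ and $\ell-x_t$ near $0$ are Bessel processes of dimension $5/3$.

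\begin{lemma}\label{l:peel}
Suppose that $\delta\to0$ and that the parameters of $(\Omega_\delta,I_\delta)$ converge to $(L,x)$, with $0<x<\ell$. Consider a sufficiently small box centred at $(L,x)$; its size can be chosen locally uniformly. Then the parameters of the peeling process, at their first exit from this box, converge in law to the exit point of $X$.
\end{lemma}

\begin{proof}
Choose the uniformization so that we peel at $0$ and the white arc is $(0,x)$. Fix a half-disc around $0$ that embeds in the quotient of $S$ and stays away from the other end of the arc. Apply (S) to a lattice approximation of its image under $\psi_\delta$. By the locality of SLE$_6$ \cite{LSW1}, the preimage of the exploration, stopped when it leaves the concentric half-disc of half the radius, converges to a stopped chordal SLE$_6$ in $\HH$. The parameters are continuous functions of the explored hull in the Carath\'eodory sense. It remains to find their evolution along this SLE$_6$.

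Let $\phi_t$ be its chordal Loewner maps and $Y_t$ its driving function. Let $g_t$ be the lift to $S$ of the uniformizing map of the slit surface, and let $L_t$ be the parameter of this surface. Put $h_t=g_t\circ\phi_t^{-1}$ and $W_t=h_t(Y_t)$.

We use the Komatu--Loewner equation for doubly connected domains (see \cite{Zh,Du}). For the M\"obius strip, we apply it in the double cover, where two symmetric hulls grow. It says that the field $v=\partial_tg_t\circ g_t^{-1}$ extends by reflection to a meromorphic function, whose poles are simple, lie at $W_t+\Lambda$, and have residue $2h_t'(Y_t)^2$. Since $g_t$ intertwines the deck transformations, $v$ has period $2\pi i$ and satisfies $v(z+\varpi)=v(z)+\partial_tL_t$. The map $g_t$ is only defined up to a real translation, and after fixing this translation we get
\[
v(z)=2h_t'(Y_t)^2\,\zeta(z-W_t),\qquad\partial_tL_t=2h_t'(Y_t)^2 .
\]
Therefore
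\[
\partial_th_t(z)=2h_t'(Y_t)^2\,\zeta(h_t(z)-W_t)-\frac{2h_t'(z)}{z-Y_t},
\]
which tends to $-3h_t''(Y_t)$ as $z\to Y_t$. This cancels the It\^o term $3h_t''(Y_t)$, so $\de W_t=h_t'(Y_t)\,\de Y_t$. After the time change by $\int h_t'(Y_t)^2\de t$, the pair $(L_t,\,g_t(x)-W_t)$ is the diffusion $X$.

Until $X$ leaves a small box, the elapsed time and the displacement of $W$ are both small. So the hull stays inside the smaller half-disc. Finally, the exit point from a box is almost surely a continuous functional of the path of $X$.
\end{proof}

\subsection{Comparison with an explicit martingale}

Fix $y\in[0,1)$ and $L_0>0$, and let $\mathcal D=\{(L,x):L\ge L_0,\ 0\le x\le\ell(L)\}$. For $K>0$, define a region $\mathcal T_K\subset\mathcal D$ and a function $u_\infty$ on it as follows:
\begin{itemize}
\item $\mathcal T_K$ consists of the points with $L\ge K$ and $|x-L|\ge K$;
\item $u_\infty=1$ where $x<L$, and $u_\infty=y$ where $x>L$.
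\end{itemize}
The case $x>L$ occurs only for the M\"obius strip. We postpone the proof of the next lemma to the final subsection.

\begin{lemma}\label{l:mart}
There is a bounded continuous function $u$ on $\mathcal D$, smooth for $0<x<\ell$, such that:
\begin{enumerate}
\item[(i)] $\LL u=0$ for $0<x<\ell$;
\item[(ii)] $u(L,x)=Z_y(L)+O(x^2)$ as $x\to0$, and $u(L,\ell)=yZ_y(L)$;
\item[(iii)] $\sup_{\mathcal T_K}|u-u_\infty|\to0$ as $K\to\infty$.
\end{enumerate}
\end{lemma}

Define $D(L,x)$ as the supremum of
\[
\limsup_{\delta\to0}|U(\Omega_\delta,I_\delta)-u(L,x)|
\]
over all sequences whose parameters converge to $(L,x)$. The function $D$ is bounded on $\mathcal D$, and a diagonal argument shows that it is upper semicontinuous. Since $L_0$ is arbitrary, Proposition~\ref{p:main} will follow once we show that $D(L,0)=0$. We first establish four properties of $D$.

\medbreak\noindent
\emph{1. In the interior, $D(X_0)\le\EX D(X_\sigma)$, where $\sigma$ is the exit time of a small box.}

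Both $U$ along the peeling and $u(X_t)$ are martingales. The inequality therefore follows from Lemma~\ref{l:peel}, Skorokhod's representation and Fatou's lemma. We can concatenate such boxes, shrinking them as $X$ approaches the boundary of a given bounded open subset of $\{0<x<\ell\}$. By upper semicontinuity, the inequality then holds for the exit time of this subset too.

\medbreak\noindent
\emph{2. For fixed $L$ and small $\eps$, we have $D(L,0)\le D(L,\eps)+C\eps^{2/3}$.}

Given a sequence with $x\to0$, enlarge $I_\delta$ to an arc whose length tends to $\eps$. Suppose that this changes $n$. By $(*)$, some white non-contractible circuit then uses the enlarged white cell. So two disjoint white paths join the arc to a fixed distance $\rho$. By (E1) and the BK inequality, this has probability at most $C\eps^{2/3}$ in the limit. The corresponding change in $u$ is $O(\eps^2)$ by (ii).

\medbreak\noindent
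\emph{3. We have $D(L,\ell)\le yD(L,0)$.}

Given a sequence with $x\to\ell$, replace $I_\delta$ by the whole boundary. By (E1), with probability tending to $1$, no black path joins the small black arc to distance $\rho$. A white path then goes around this arc, and $(*)$ shows that the replacement does not change $n$. For an all-white boundary, $U=yU(\Omega_\delta,\emptyset)$, and we conclude by (ii).

\medbreak\noindent
\emph{4. We have $\eps_K:=\sup_{\mathcal T_K}D\to0$ as $K\to\infty$.}

In the M\"obius strip, the point $a+i\pi$ of the upper side of $S$ is the boundary point $a+L$ modulo $2L$. Suppose first that $x\le L-K$. The rectangle over $(x,L)$ then has black boundary conditions on both of its long sides. By (E2), it is crossed by a black path with probability close to $1$. Such a path meets every non-contractible circuit, so that $n=0$. The same argument applies in the annulus, where the crossing ends on the free side.

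Suppose now that $x\ge L+K$. The rectangle over $(0,x-L)$ then has both long sides in $I$. A white crossing of it forms a one-sided white circuit with the white cell. It also excludes any black non-contractible circuit, so that $n=1$.

In each case $U$ is close to $u_\infty$, and so is $u$ by (iii).

\medbreak
We can now conclude. Let $D_0=\sup_{L\ge L_0}D(L,0)$, and suppose that $D_0>0$. By Property~4 and upper semicontinuity, this supremum is attained at some $L$.

Run $X$ from $(L,\eps)$ until it hits $\{x=0\}$, $\{x=\ell\}$ or $\mathcal T_K$. This happens in finite time. Indeed, $x_t-L_t$ has a bounded drift away from the two boundary lines, and it is Bessel-like near them, so it cannot stay forever in $(-K,K)$. Let $\pi_\eps$ be the probability that $X$, started from $(L,\eps)$, hits $\{x=\ell\}$ before $\{x=0\}$. Applying Properties 1, 3 and 4, and letting $K\to\infty$, we get
\[
D(L,\eps)\le D_0\big(1-(1-y)\,\pi_\eps\big).
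\]

A Bessel process of dimension $5/3$ has scale function $x^{1/3}$. So with probability at least $c\eps^{1/3}$, the process $x_t$ reaches a fixed small level within unit time and before hitting $0$. From there, it hits $\ell$ before $0$ with a probability that is bounded below. Hence $\pi_\eps\ge c'\eps^{1/3}$, and Property~2 gives
\[
c'(1-y)\,D_0\,\eps^{1/3}\le C\eps^{2/3}.
\]
This fails for small $\eps$. So $D_0=0$, which proves Proposition~\ref{p:main}. \qed

\subsection{The martingale and its boundary values}

It remains to prove Lemma~\ref{l:mart}. Let $\beta=\int_0^1(v(1-v))^{-2/3}\de v$. For odd $s$, put $G_s(z)=q^{s^2/24}\cosh(sz/3)$ and
\[
u_s(L,x)=\frac1\beta\int_0^x\Phi\,\de v,\qquad
\Phi=\frac{\eta^2\,\theta(x)^{1/3}\,G_s(v-x/2)}{\big(\theta(v)\,\theta(x-v)\big)^{2/3}} .
\]
We define
\[
u=1+\sum_s\big(b_s(y)-b_s(1)\big)\,u_s .
\]
For $y\in[0,1]$, the coefficients $b_s(y)$ are bounded. Because of the factor $q^{s^2/24}$, the series converges locally uniformly, together with its derivatives.

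\medbreak\noindent
\emph{Proof of (i).} By \eqref{e:series}, $\partial_L\theta=-\theta''/2$. Also, $\partial_LG_s=-\frac38G_s''$. Let $\zeta_1,\zeta_2,\zeta_3$ be the values of $\zeta$ at $x$, $v$ and $x-v$, and let $\zeta_i'$ be the corresponding values of $\zeta'$. Let $\gamma$ and $\gamma'$ be the values of $G_s'/G_s$ and of its derivative at $v-x/2$. Then
\begin{align*}
\partial_x\log\Phi&=\tfrac13\zeta_1-\tfrac23\zeta_3-\tfrac12\gamma,\qquad\qquad
\partial_v\log\Phi=-\tfrac23\zeta_2+\tfrac23\zeta_3+\gamma,\\
\partial_L\log\Phi&=2\,\partial_L\log\eta-\tfrac16(\zeta_1'+\zeta_1^2)+\tfrac13(\zeta_2'+\zeta_2^2+\zeta_3'+\zeta_3^2)-\tfrac38(\gamma'+\gamma^2).
\end{align*}
In the following combination, all the terms that contain $\gamma$ or $\gamma'$ cancel:
\[
\frac{\LL\Phi+\partial_v\big(2(\zeta_1-\zeta_3)\Phi\big)}{\Phi}
=4\,\partial_L\log\eta+\tfrac23\Big((\zeta_2+\zeta_3-\zeta_1)^2+\zeta_1'+\zeta_2'+\zeta_3'\Big).
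\]
Our $\zeta$ is the Weierstrass zeta function of $\Lambda$ plus the linear function $z\,\theta'''(0)/(3\theta'(0))$. By the Frobenius--Stickelberger identity \cite[\S20.41]{WW}, the large bracket is therefore equal to $\theta'''(0)/\theta'(0)$. On the other hand, $\eta^3=\theta'(0)$ and the heat equation for $\theta$ give
\[
4\,\partial_L\log\eta=-\tfrac23\,\theta'''(0)/\theta'(0).
\]
So the right-hand side vanishes, and $\LL\Phi$ is a derivative with respect to $v$.

The integral of $\Phi$ over $(0,x)$ is a fixed multiple of its integral over a Pochhammer contour around $0$ and $x$. This contour is closed on the Riemann surface of $\Phi$, and it can be kept fixed when $(L,x)$ varies slightly. Hence $\LL u_s=0$.

\medbreak\noindent
\emph{Proof of (ii).} Rescale $v$ by $x$. Since $\theta$ is odd and $G_s$ is even,
\[
u_s(L,x)=q^{s^2/24}/\eta+O(x^2).
\]
By \eqref{e:euler}, it follows that $u=1+Z_y-Z_1+O(x^2)=Z_y+O(x^2)$.

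For the other end, put $\tilde\theta(z)=e^{-z^2/(2L)}\theta(z)$ and $\tilde G_s(z)=e^{-2z^2/(3L)}G_s(z)$. The Gaussian factors cancel in $\Phi$, so $\Phi$ is unchanged when $(\theta,G_s)$ is replaced by $(\tilde\theta,\tilde G_s)$. Shifting the index in \eqref{e:series} shows that $\tilde\theta(\ell-z)=\tilde\theta(z)$.

Let $x=\ell-\eps$ with $\eps\to0$. The prefactor $\tilde\theta(x)^{1/3}$ tends to $0$, so only the neighbourhoods of $v=0$ and $v=x$ contribute. Since
\[
\eps^{1/3}\int_0^\infty\big(v(v+\eps)\big)^{-2/3}\de v=\beta,
\]
we obtain, locally uniformly in $L$,
\[
u_s(L,\ell)=\frac{\tilde G_s(\ell/2)+\tilde G_s(-\ell/2)}{\eta}=\frac{q^{(s-d)^2/24}+q^{(s+d)^2/24}}{\eta}.
\]
By \eqref{e:rec} and \eqref{e:euler}, this gives $u(L,\ell)=1+yZ_y-Z_1=yZ_y$. We have also shown that $u$ is continuous on $\mathcal D$.

\medbreak\noindent
\emph{Proof of (iii) and of boundedness.} By continuity, we may assume that $L\ge2$. We first reduce to the single function $u_3=u_{-3}$.

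The coefficient $b_s(y)-b_s(1)$ vanishes for $|s|=1$, and in the M\"obius case it also vanishes for $|s|=5$. The coefficients with $|s|=3$ add up to $y-1$. For $|z|\le\ell/2$ and $|s|\ge3$, we have $\cosh(sz/3)\le e^{(|s|-3)\ell/6}\cosh z$. Hence
\[
0\le u_s\le q^{(|s|-3)(|s|+3-2d)/24}\,u_3 .
\]
The exponent is at least $1/3$ for $|s|\ge7$ when $d=4$, and for $|s|\ge5$ when $d=2$. Therefore
\begin{equation}\label{e:red}
u=1+\big(y-1+O(q^{1/3})\big)\,u_3 .
\end{equation}

Let $\omega(v)=1+e^{v-L}$ for the M\"obius strip, and $\omega(v)=1$ for the annulus. By \eqref{e:prod}, uniformly for $v\in(0,\ell)$,
\[
\theta(v)/\eta^3=(1+O(q))\,e^{v/2}\,(1-e^{-v})\,(1-e^{v-\ell})\,\omega(v).
\]
Put $a=e^{x-\ell}$, and consider on $(0,\infty)$ the measure
\[
\nu_a(\de v)=\beta^{-1}(1-a)^{1/3}\,e^{-v/3}\,\big((1-e^{-v})(1-ae^{-v})\big)^{-2/3}\de v .
\]
By Euler's integral, its total mass is $(1-a)^{1/3}\,{}_2F_1(\frac23,\frac13;\frac23;a)=1$. Its tail is $O(e^{-v/3})$, uniformly in $a$. Folding the integral that defines $u_3$ at $v=x/2$ gives
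\[
u_3=(1+O(q))\int_0^{x/2}J_1J_2\,\de\nu_a,
\]
where
\[
J_1=\frac{e^{(x-L)/3}\,\omega(x)^{1/3}}{\big(e^{v}\,\omega(x-v)\big)^{2/3}},\qquad
J_2=\frac{(1+e^{2v-x})\,(1-e^{-x})^{1/3}}{\big((1-e^{v-x})(1-e^{v-\ell})\,\omega(v)\big)^{2/3}} .
\]
In both cases, $J_1\le\min(1,e^{(x-L)/3})$. For $x\ge1$, the factor $J_2$ is bounded. For $x\le1$, it is $O(x^{-1/3})$, while $\nu_a([0,x/2])=O(x^{1/3})$. Consequently
\[
u_3\le C\min\big(1,e^{(x-L)/3}\big).
\]
With \eqref{e:red}, this shows that $u$ is bounded, and that $u\to1$ as $L-x\to\infty$.

Finally, consider the M\"obius strip, and let $x-L\to\infty$. This forces $L\to\infty$. Both $J_1$ and $J_2$ then tend to $1$, locally uniformly in $v$, and they remain bounded. The probability measures $\nu_a$ are tight, so $u_3\to1$. By \eqref{e:red}, $u\to y$, and the lemma is proved. \qed

\end{document}
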